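# Pair order versus localization in the attractive Hubbard chain with a quasiperiodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that attractive fermions in a 1D quasiperiodic potential can form a "pseudogap" metal, with pairing but without quasi long-range order. We prove three nonperturbative results on this model at finite density. First, a sharp inequality between stiffness and compressibility forces the Luttinger parameter of a paired metal to be at least one. A pseudogap Luttinger liquid therefore cannot exist. Second, at almost every chemical potential the chain either is exponentially insulating or has a pair susceptibility bounded below by a power of the distance. Third, outside a small set of chemical potentials, it is insulating once the potential strength exceeds $1/(1+|U|)$, up to constants and logarithms.

## I. Introduction

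Bichromatic optical lattices allow attraction and quasiperiodic disorder to be tuned independently. Tezuka and García-García [1] studied their competition in the Hubbard chain with potential $\lambda\cos(2\pi\omega x+\theta)$, using DMRG. They found that attraction lowers the critical $\lambda$. They also found a window in which the chain appeared metallic although the pairing structure factor $P_s$ no longer grew with the size. They proposed a pseudogap metal, and cautioned that it might be a finite-size effect.

The results below hold for every $U<0$.

a) Periodic approximants of any potential obey a sharp inequality between Drude weight and compressibility (Theorem 1). In a paired metal it reads $K_\rho\ge1$. With the standard Luttinger-liquid relation between $K_\rho$ and the pairing exponent, $P_s$ then cannot saturate.

b) Without any low-energy theory, there are only two possibilities at almost every chemical potential. Either the Drude weight and the pair and density correlations are all exponentially small, or the pair susceptibility has a power-law lower bound (Theorem 2).

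c) The insulating alternative holds for most chemical potentials when $\lambda\ge C\ln^4(2+|U|+\lambda)/(1+|U|)$, for every irrational $\omega$ (Theorem 3).

Earlier work is as follows. At $U=0$ the transition is at $\lambda=2$ [2]. At $\lambda=0$ the Bethe ansatz gives $K_\rho\ge1$ [3]. Weak potentials have been treated by the perturbative renormalization group [4], and a single bound pair was studied in [5].

Mastropietro proved ground-state localization for spinless fermions with weak hopping and interaction, under Diophantine conditions [6]. His extension to fermions with spin requires a nonzero temperature [7]. Grover recently proved a spin gap at strong attraction [8]. These works do not exclude a pseudogap metal.

Our starting point is the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [9]. We prove the time-dependent form that we need by combining Wei's contraction semigroup [10] with the idea of Lieb and Sokal [11]. Lee–Yang methods are known to give a gap in a uniform symmetry-breaking field [12]. Here the field acts on only one or two bonds and is removed afterwards. The resulting finite-size criterion is in the spirit of Simon and Lieb [13], and its use of zero-free discs goes back to Asano and Ruelle [14].

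## II. The model

On an open chain or ring $\Lambda$ with $L$ sites, let

$$
H=-\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow}+\sum_x(V_x-\mu)n_x ,\qquad U<0 .
$$

The $V_x$ are arbitrary real numbers unless stated otherwise. Let $E(N_\uparrow,N_\downarrow)$ be the lowest energy in a sector. Put $E_N=E(N,N)$ and

$$
\delta_N=\tfrac12(E_{N+1}+E_{N-1})-E_N .
$$

Two facts are known from spin-reflection positivity [15].

a) The ground state $\Omega_N$ of the sector $(N,N)$ is unique and is a singlet. Its coefficient matrix $W$, indexed by the up and down configurations, is positive definite.

b) One has
$$
E(N_\uparrow,N_\downarrow)\ge\tfrac12(E_{N_\uparrow}+E_{N_\downarrow}).\tag{1}
$$
To see this, compare a state with singular value decomposition $\sum w_i|a_i\rangle\langle b_i|$ with the states $\sum w_i|a_i\rangle\langle a_i|$ and $\sum w_i|b_i\rangle\langle b_i|$. Its one-body energy is their average. Its interaction energy is at least their average, by the Cauchy–Schwarz inequality.

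Define $\Delta_x=c_{x\downarrow}c_{x\uparrow}$, $X_x=\Delta_x+\Delta_x^\dagger$ and $Y_x=i(\Delta_x-\Delta_x^\dagger)$. The pair correlation and pair susceptibility are

$$
G(x,y;\tau)=\langle\Omega_N|X_xe^{-|\tau|(H-E_N)}X_y|\Omega_N\rangle,\qquad
\chi(x,y)=\int_{-\infty}^{\infty}G(x,y;\tau)\,d\tau .
$$

For $x\ne y$ we have $G(x,y;0)=2\langle\Delta_x\Delta_y^\dagger\rangle$. The structure factor of [1] is $P_s=L^{-1}\sum_{x,y}\langle\Delta_x\Delta_y^\dagger\rangle$. A bond or set in place of a site means a sum over its sites, as in $X_b$, $X_\Lambda$ or $\chi(b,b')$.

Let $\varepsilon_\Lambda$ be the smaller of $1$ and the spectral gap of $H$ on the whole Fock space, with $\varepsilon_\Lambda=0$ for a degenerate ground state. If $\varepsilon_\Lambda>0$, the ground state is one of the $\Omega_N$, and in that state

$$
|G(x,y;\tau)|\le e^{-\varepsilon_\Lambda|\tau|},\qquad \chi(x,y)\le2/\varepsilon_\Lambda.\tag{2}
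$$

We now describe the method. Put $\psi_x=(c_{x\uparrow},c_{x\downarrow}^\dagger)$ and $Q(A)=\psi^\dagger A\psi$, and let the Pauli matrices $\sigma_i$ act on the two components. On one site, $\sigma_1,\sigma_2,\sigma_3$ give $X$, $Y$ and $n-1$. Call an operator *admissible* if, up to a positive constant, it is a finite product of factors

$$
\exp\Big[Q(A)+g\sum_xn_{x\uparrow}n_{x\downarrow}\Big],\qquad g\ge0,\quad\sigma_1A+A^\dagger\sigma_1\ge0.\tag{3}
$$

Real hoppings, real potentials and real $Y$ fields contribute zero to $\sigma_1A+A^\dagger\sigma_1$. In particular $e^{-\tau H}$ is admissible. Let $Z(O)$ denote either $\operatorname{Tr}O$ or $\langle\Omega_N|O|\Omega_N\rangle$.

**Lemma 1.** *If the matrices $A$ of an admissible $O$ depend holomorphically on parameters in a connected open set, then $Z(O)$ vanishes nowhere or identically.*

*Proof.* First take a product of factors $e^{Q(A_j)}$ obeying (3), with strict inequality for at least one $j$. Then $T=\prod e^{A_j}$ satisfies $T^\dagger\sigma_1T>\sigma_1$. So $-1$ is not an eigenvalue of $T$, and the trace $\det(1+T)$ is nonzero.

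The trace stays nonzero when factors $1+g\,n_{x\uparrow}n_{x\downarrow}$ with $g\ge0$ are inserted. We use induction on their number. Replace one of them by

$$
e^{u\Delta_x^\dagger}e^{u\Delta_x}=1+uX_x+u^2n_{x\uparrow}n_{x\downarrow}.
$$

Both exponentials obey (3) for $\operatorname{Re}u\ge0$, so the resulting trace $a+bu+cu^2$ has no zeros there. It therefore equals $a(1+\alpha u)(1+\alpha'u)$, where each of $\alpha,\alpha'$ is zero or has positive real part. Hence $c/a$ is not a negative real number, and $a+gc\ne0$.

The Trotter formula, with an extra factor $e^{Q(\sigma_1)/m}$ and $m\to\infty$, and Hurwitz's theorem now prove the lemma for the trace.

For $\Omega_N$, let $\Phi$ be a state with $N$ specified sites doubly occupied and the rest empty. Its projector is a limit of multiples of $\exp(s\sum_x\pm n_x)$. Moreover $\langle\Phi|\Omega_N\rangle>0$ by a). So the projector on $\Omega_N$ is a limit of multiples of $e^{-\beta H}|\Phi\rangle\langle\Phi|e^{-\beta H}$, and Hurwitz's theorem applies again. ∎

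Call $P=Q(\sigma_1h)$ a *probe* if $h\ge0$ and $\operatorname{Tr}\sigma_1h=0$. The following are probes.

| Probe | Matrix $h$ |
|---|---|
| $\Delta_x$, $\Delta_x^\dagger$ | $(1\pm\sigma_3)/2$ on the site $x$ |
| $X_x\pm i(n_x-1)$ | $1\pm\sigma_2$ on the site $x$ |
| $X_b\pm j_b$ | $1\pm J_b\otimes\sigma_1$ on the bond $b$ |
| $\lVert k\rVert X_\Lambda\pm iQ(k\otimes\sigma_3)$ | $\lVert k\rVert\pm k\otimes\sigma_2$ |

Here $k$ is any real symmetric matrix. The bond current is $j_b=Q(J_b\otimes1)$, where $J_b$ is Hermitian with eigenvalues $\pm1$ on the bond.

When $Z(O)\neq0$, brackets denote insertions at fixed positions in $O$, divided by $Z(O)$. A semicolon denotes the connected part.

**Lemma 2.** *For admissible $O$ with $Z(O)\ne0$, every probe has $\operatorname{Re}\langle P\rangle\ge0$. If all factors of $O$ conserve particle number, then also $\langle P;P'\rangle\ge0$ for any two probes.*

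*Proof.* The traceless Hermitian matrix $h^{1/2}\sigma_1h^{1/2}$ has zero diagonal in some orthonormal basis. Hence $h$ is a sum of terms $vv^\dagger$ with $v^\dagger\sigma_1v=0$, and it suffices to treat one such term.

For it, $P^2=0$, and $1+uP=e^{uP}$ is admissible when $\operatorname{Re}u\ge0$. By Lemma 1, $1+u\langle P\rangle\ne0$ for $\operatorname{Re}u>0$. This is the first claim.

For large $c$, the operator $cX_\Lambda-P$ is also a probe. Number conservation gives $\langle X_\Lambda\rangle=0$, so $\operatorname{Re}\langle P\rangle=0$. Let $f(u)$ be the value of $\langle P\rangle$ after inserting $1+uP'$. Then $\operatorname{Re}f(0)=0$, and $\operatorname{Re}f(u)\ge0$ for $\operatorname{Re}u>0$. Therefore $f'(0)=\langle P;P'\rangle\ge0$. ∎

Terms with exactly one $X$ vanish by number conservation. Taking both signs in the table thus gives, in $\Omega_N$,

$$
|\langle n_x(\tau);n_y\rangle|\le G(x,y;\tau),\qquad
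|\langle j_b(\tau);j_{b'}\rangle|\le G(b,b';\tau).\tag{4}
$$

We need one more consequence, which is proved in Sec. III D using only the present section.

**Lemma 3.** *(i) Every state of the sector $(N,N)$ orthogonal to $\Omega_N$ has energy at least $E_N+\delta_N$.*

*(ii) There is a set $\mathcal B$ of at most $L$ points, independent of $\mu$, such that $\varepsilon_\Lambda\ge\min\{1,\operatorname{dist}(\mu,\mathcal B)\}$.*

## III. Results

### A. Phase rigidity: Drude weight and pairing exponent

Thread a ring with fluxes $\phi_\uparrow,\phi_\downarrow$ acting on the two species. The charge and spin Drude weights [16] are

$$
D_c=L\,\partial_\phi^2E_N(\phi,\phi)\big|_0,\qquad D_s=L\,\partial_\phi^2E_N(\phi,-\phi)\big|_0 .
$$

Fluxes placed on distinct bonds $b,b'$ enter the energy only through their sum. So $D_c/L$ equals the mixed second derivative, which is $-\int\langle j_b(\tau);j_{b'}\rangle\,d\tau$. By (4),

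$$
\chi(b,b')\ge|D_c|/L.\tag{5}
$$

Thus in a ballistic metal the pair susceptibility across the ring is at least of order $1/L$, whatever the potential. The pairing exponent itself is controlled by the next inequality.

**Theorem 1.** *On a ring, let $V$ have period $q$ dividing $L$. Let $N$ be odd and $Nq/L\notin\mathbb Z$. Then*

$$
L\,\delta_N\le\frac{\pi^2}{2}(D_c+D_s).\tag{6}
$$

*Proof.* We use the Lieb–Schultz–Mattis twist [17], corrected so that its energy involves the exact stiffness.

For odd $N$, all hopping matrix elements between configurations $s$ equal $-1$, and translations permute the configurations without signs. Hence $\Omega_N(s)>0$. For a hop $s\to s'$ put $c_{ss'}=\Omega_N(s)\Omega_N(s')$. Put $a_{ss'}=\pm1/L$ if an up fermion moves right or left, and $a_{ss'}=0$ if a down fermion moves.

Spread the flux $\phi_\uparrow=\phi$ uniformly. For any function $f$ of the configuration,

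$$
\langle f\Omega_N|H(\phi)-E_N|f\Omega_N\rangle=\sum_{\{s,s'\}}c_{ss'}\,|f(s')-e^{i\phi a_{ss'}}f(s)|^2 .
$$

Second-order perturbation theory, with $f=1-i\phi u+O(\phi^2)$, gives

$$
\frac{D_c+D_s}{8L}=\frac12\,\partial^2_{\phi_\uparrow}E_N=\min_{u\ \mathrm{real}}\sum_{\{s,s'\}}c_{ss'}\,[a_{ss'}+u(s')-u(s)]^2.\tag{7}
$$

The minimizer of mean zero is unique, so it is invariant under translation by $q$. Using this $u$, set

$$
f(s)=\exp\Big\{2\pi i\Big[u(s)+\frac1L\sum_xx\,n_{x\uparrow}(s)\Big]\Big\}.
$$

The state $f\Omega_N$ is normalized. Translation by $q$ multiplies it by $e^{\pm2\pi iNq/L}\ne1$, so it is orthogonal to $\Omega_N$. Since $|e^{it}-1|\le|t|$, its excitation energy at zero flux is at most $4\pi^2$ times (7). By Lemma 3(i), that energy is at least $\delta_N$. ∎

To apply this to [1], take $\omega=F_{n-1}/F_n$, a ratio of consecutive Fibonacci numbers, with $L=2F_n$ and $N$ odd. The hypotheses then hold for every $\lambda$, and $N/L$ can tend to any filling. Suppose the limit is a paired metal, meaning that $D_c$ and $L\delta_N$ have positive finite limits and $D_s\to0$. Then (6) gives

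$$
K_\rho:=\lim\pi\sqrt{\frac{D_c}{2L\delta_N}}\ \ge\ 1 .\tag{8}
$$

The clean half-filled chain has $K_\rho=1$ [3], so the constant in (6) is optimal.

The next step uses Luttinger-liquid theory [18], which we assume only in this paragraph. In a spin-gapped liquid with velocity $v$, one has $D_c=2vK_\rho/\pi$ and $L\delta_N=\pi v/K_\rho$, and the equal-time pair correlation decays as $r^{-1/K_\rho}$. A metal with bounded $P_s$ would need $K_\rho<1$, since a $1/r$ law already makes $P_s$ diverge. Equation (8) excludes this for every $\lambda$ and $U<0$.

### B. Localization: Pair susceptibility

Let $V_x=V(2\pi\omega x+\theta)$, where $\omega$ is irrational and $V$ is bounded, measurable and $2\pi$-periodic. Probabilities and overlines refer to uniformly distributed $\theta$. From now on the state is the ground state at chemical potential $\mu$.

Call $\mu$ *regular* if $\overline{\ln(1/\varepsilon_\Lambda)}\le C\ln(2L)$ for all chains and rings. For such $\mu$ define the dynamical exponent

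$$
z=\limsup_{L\to\infty}\frac{\overline{\ln(1/\varepsilon_\Lambda)}}{\ln L},
$$

where both geometries are included. The distance $r$ between two bonds is the number of sites in the segment between them, taking the shorter segment on a ring.

**Theorem 2.** *Almost every $\mu$ is regular, with $z\le2$. For every regular $\mu$, exactly one of the following holds.*

**(I) Insulator.** *There is $\gamma>0$ such that, as $L\to\infty$ and $r/\ln L\to\infty$, with probability tending to one,*
$$
\chi(b,b'),\quad G(x,y;0),\quad|\langle n_x;n_y\rangle|\ \le\ e^{-\gamma r}\qquad(x\in b,\ y\in b').
$$
*On rings, also $|D_c|\le e^{-\gamma L}$ with probability tending to one.*

**(S) Algebraic pair order.** *For every $p>0$, as $r\to\infty$ and uniformly in $\Lambda$,*
$$
\operatorname{Prob}\{\chi(b,b')<r^{-p}\}\le 7z/p+o(1).
$$

The proof rests on two deterministic inequalities. For an isolated open segment $I$, let $\chi_I$ be the susceptibility between its two end sites. In both lemmas all gaps involved are assumed positive. The constants $c,C$ are absolute, so they do not depend on $U$, $V$ or $\mu$.

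**Lemma 4 (gluing).** *If cutting one bond divides $I$ into $I_1$ and $I_2$, then for $0<\eta<1$,*
$$
\chi_I\le\frac{C}{\eta\,\varepsilon_I^3}\,(\chi_{I_1}\chi_{I_2})^{1-\eta}.\tag{9}
$$

**Lemma 5 (change of surroundings).** *Let $I$ be the segment between two bonds $b,b'$ of $\Lambda$ that share no site. Then*
$$
c\,\varepsilon_I^4\,\chi_I\le\chi(b,b')\le C\varepsilon_\Lambda^{-4}(\chi_I+\chi_{I'}).\tag{10}
$$
*Here $I'$ is the complementary segment on a ring. For an open chain the term $\chi_{I'}$ is absent.*

We prove both at finite inverse temperature $\beta$, and let $\beta\to\infty$ at fixed size. Three observations are used.

*Small fields.* A complex perturbation of norm at most $\varepsilon/4$ leaves one simple eigenvalue whose real part lies at least $\varepsilon/2$ below all others. For large $\beta$, the partition function therefore has no zeros when fields of modulus at most $w_0=\varepsilon/16$ act on at most four sites.

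*Response functions.* Let $f(w)$ be the expectation of a sum of $X$ operators in an $X$ field of strength $w$, possibly with a fixed real $Y$ field. It is real for real $w$. It is odd, by the antiunitary symmetry $X\to-X$, $Y\to Y$. By Lemmas 1 and 2, it is holomorphic with $\operatorname{Re}f\ge0$ for $\operatorname{Re}w>0$. The Herglotz representation gives

$$
\frac{f(w)}w=\alpha+\int\frac{d\nu(t)}{w^2+t^2},\qquad\alpha\ge0,\quad\nu\ge0 .
$$

If $f$ is analytic for $|w|\le w_0$, then $\nu$ vanishes on $|t|<w_0$. Consequently

$$
f(1)\le \frac{f(w)}w\le \frac{f(1)}{w^2}\quad(0<w\le1),\qquad f'(0)\le\frac{2f(w_0)}{w_0}.\tag{11}
$$

*Switching on a bond.* Give a bond $b$ a complex hopping $s$ and add the term $-wX_b$ to $H$. Let $k_b$ be the adjacency matrix of the bond. On this bond the matrix in (3) is a positive multiple of $\operatorname{Re}w+\operatorname{Im}s\;k_b\otimes\sigma_2$. So the evolution is admissible when $\operatorname{Re}(w\pm is)>0$.

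Fix $w$ with $|w|\le1$ and $\operatorname{Re}w>0$, and define

$$
p_\pm=\frac{w\pm i-1}{w\pm i+1},\qquad\rho=\max|p_\pm|,\qquad
w(\zeta)\pm is(\zeta)=\frac{1+\zeta p_\pm/\rho}{1-\zeta p_\pm/\rho}.\tag{12}
$$

This family is admissible for $|\zeta|<1$. At $\zeta=0$ the bond is cut and the field is $1$. At $\zeta=\rho$ the hopping is $1$ and the field is $w$. From $1-|p_\pm|^2=4\operatorname{Re}w/|w\pm i+1|^2$ we get $1-\rho\ge\operatorname{Re}w/3$.

We combine this with the Harnack–Schwarz bounds. If $F$ is holomorphic on $|\zeta|<R$, with $\operatorname{Re}F\ge0$ and $F(0)$ real, then

$$
F(0)\frac{R-|\zeta|}{R+|\zeta|}\le\operatorname{Re}F(\zeta)\le|F(\zeta)|\le F(0)\frac{R+|\zeta|}{R-|\zeta|}.\tag{13}
$$

*Proof of Lemma 4.* Apply (12) to the bond joining $I_1$ and $I_2$. Let $P$ be $\Delta$ or $\Delta^\dagger$ at the left end $x$ of $I$, and let $P'$ be one of them at the right end $y$. Let $Z(\zeta,u,u')$ be the thermal trace with $1+uP$ inserted at time $\tau$ and $1+u'P'$ at time $0$.

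At $\zeta=0$ the trace factorizes:

$$
Z(0,u,u')=Z(0,0,0)(1+um)(1+u'm').
$$

Here $2m$ is the response $\langle X_x\rangle$ of $I_1$ to a unit field at its other end, and likewise for $m'$. By (11), $0\le2m\le\chi_{I_1}$ and $0\le2m'\le\chi_{I_2}$, with thermal susceptibilities for now.

First fix $u'$ with $\operatorname{Re}u'\ge0$. By Lemmas 1 and 2, $\partial_u\ln Z|_{u=0}$ is holomorphic on $|\zeta|<1$ with nonnegative real part. It equals $m$ at $\zeta=0$. By (13), its modulus is at most $4m/(1-\rho)$ on $|\zeta|<R:=(1+\rho)/2$. Since $Z$ is affine in $u$,

$$
Z(\zeta,u,u')\ne0\quad\text{for}\quad|\zeta|<R,\quad|u|<\frac{1-\rho}{4m},\quad\operatorname{Re}u'\ge0 .
$$

Now fix such a $u$. Since $Z$ is also affine in $u'$, this nonvanishing shows that $\partial_{u'}\ln Z|_{u'=0}$ is holomorphic on $|\zeta|<R$ with nonnegative real part. It equals $m'$ at $\zeta=0$. By (13), its modulus at $\zeta=\rho$ is at most $4m'/(1-\rho)$. Thus

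$$
Z(\rho,u,u')\ne0\quad\text{for}\quad|u|<\frac{1-\rho}{4m},\quad|u'|<\frac{1-\rho}{4m'}.
$$

Suppose $1+au+a'u'+g\,uu'$ has no zeros in a bidisc of radii $R_1,R_2$. Setting $u=R_1t$ and $u'=R_2t$ gives a polynomial with no roots in $|t|<1$, so $|g|\le1/(R_1R_2)$. Applying this and summing over the four choices of $P,P'$, we obtain

$$
|\langle X_x(\tau)X_y\rangle_w|\le\frac{144\,\chi_{I_1}\chi_{I_2}}{(\operatorname{Re}w)^2}.\tag{14}
$$

It remains to remove the field. The correlation in (14) is even in $w$ and analytic for $|w|\le w_0=\varepsilon_I/16$. The logarithm of its modulus is subharmonic, and the angular mean of $\ln|\cos\varphi|$ is $-\ln2$. Averaging over $|w|=w_0$ and letting $\beta\to\infty$ gives

$$
G(x,y;\tau)\le576\,w_0^{-2}\chi_{I_1}\chi_{I_2}.
$$

Take the geometric mean of this bound and the first bound in (2), with weights $1-\eta$ and $\eta$. Integration over $\tau$ gives (9). ∎

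*Proof of Lemma 5.* Add $-wX_b-w'Y_{b'}$ to $H$. This makes a Josephson junction with phase difference $\pi/2$. The commutator of the particle number with the Hamiltonian has zero thermal expectation. So for real fields and hoppings,

$$
J(w,w'):=\frac{\langle X_{b'}\rangle}{w}=\frac{\langle Y_b\rangle}{w'},\qquad J(0,0)=\chi(b,b').
$$

The first expression lets us apply (11) and (13) at $b$. After a gauge rotation taking $Y$ to $X$, the second lets us apply them at $b'$. Using (11) in each variable gives

$$
J(1,1)\le J(0,0)\le4J(w_0,w_0)\le4w_0^{-4}J(1,1),\qquad w_0=\varepsilon_\Lambda/16 .\tag{15}
$$

The same holds for an isolated segment with fields on its end sites. Writing $J_I$ for its value at unit fields, we get

$$
J_I\le\chi_I\le C\varepsilon_I^{-4}J_I.\tag{16}
$$

For $w=1$, (12) has $\rho=1/\sqrt5$. By (13), cutting $b$ changes $J(1,1)$ by a factor between $1/3$ and $3$. The same is then true of cutting $b'$.

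With both bonds cut, $J(1,1)=J_I+J_{I'}$ on a ring. On an open chain it equals $J_I$, because the piece beyond $b'$ has only a $Y$ field and hence $\langle X\rangle=0$. Combining this with (15) and (16) proves (10). ∎

*Proof of Theorem 2.* We first prove regularity. By Lemma 3(ii), the set of $\mu$ with $\varepsilon_\Lambda<t\le1$ has measure at most $2Lt$. Hence, for $0<s<1$, the integral of $\overline{\varepsilon_\Lambda^{-s}}$ over a bounded interval of $\mu$ is $O(L^s)$. So $\sum_LL^{-2}\,\overline{\varepsilon_\Lambda^{-s}}$ is finite for almost every $\mu$. Jensen's inequality gives $\overline{\ln(1/\varepsilon_\Lambda)}\le(2/s)\ln L+O(1)$. Letting $s\uparrow1$ along a sequence gives $z\le2$.

Next we derive a finite-size criterion. For later use, write the regularity of open segments as

$$
\overline{\ln(1/\varepsilon_I)}\le c_0\ln(M|I|),\qquad M\ge2.\tag{17}
$$

Define

$$
a_I=\min\{|I|,-\ln\chi_I\},\qquad A_L=\overline{a_{[1,L]}},\qquad\gamma_0=\limsup_{L\to\infty} A_L/L .
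$$

By (2), $a_I\ge-\ln(2/\varepsilon_I)$, so $\gamma_0\ge0$. Lemma 4 gives

$$
a_I\ge(1-\eta)(a_{I_1}+a_{I_2})-3\ln(1/\varepsilon_I)-\ln(C/\eta).\tag{18}
$$

The cutoff in $a_I$ is harmless here, because the right side is at most $|I|$. With $\eta=1/|I|$, (18) becomes

$$
a_I\ge a_{I_1}+a_{I_2}-R_I,\qquad R_I\ge0,\qquad\overline{R_I}\le C_1\ln(M|I|).
$$

Divide $[1,L]$ into $n$ blocks of length $\ell$, the last possibly shorter. Apply this inequality while repeatedly halving the list of blocks. At depth $j$ there are at most $2^j$ segments, each containing at most $2n/2^j$ blocks. The total mean error is therefore at most

$$
C_1\sum_{2^j<n}2^j\ln(2M\ell n/2^j)\le C_2\,n\ln(M\ell),
$$

where $C_2$ depends only on $c_0$. The rotation by $\ell\omega$ is ergodic, so the average of $a$ over the blocks tends to $A_\ell$ in $L^1$. Hence

$$
\limsup_{L\to\infty}\overline{\Big(\frac{A_\ell}{\ell}-\frac{a_{[1,L]}}{L}\Big)_+}\le\frac{C_2\ln(M\ell)}{\ell},
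\qquad
\gamma_0\ge\frac{A_\ell-C_2\ln(M\ell)}{\ell}.\tag{19}
$$

*Case $\gamma_0>0$.* Let $\ell\to\infty$ in (19) along a sequence realizing $\gamma_0$. This shows that $\chi_I\le e^{-\gamma_0|I|/2}$ with probability tending to one. Since $\ln(1/\varepsilon_\Lambda)=O(\ln L)$ in probability, Lemma 5 gives $\chi(b,b')\le e^{-\gamma_0r/3}$ with probability tending to one.

By (4), $G$ is nonnegative. It is Lipschitz in $\tau$ with constant $\|[H,X_y]\|$, which is bounded uniformly in $L$. So $G(x,y;0)\le C'\chi(x,y)^{1/2}$. Equations (4) and (5) now give (I) with $\gamma=\gamma_0/8$.

*Case $\gamma_0=0$.* By (19), $\alpha=\limsup A_L/\ln L$ is finite. Average (18) for two equal halves at fixed $\eta$. This gives $\alpha\ge2(1-\eta)\alpha-3z$, and letting $\eta\to0$ gives $\alpha\le3z$.

For $|I|=r$, the nonnegative variable $a_I+4\ln(1/\varepsilon_I)+\ln2$ therefore has mean at most $(7z+o(1))\ln r$. By Lemma 5, it exceeds $p\ln r-O(1)$ whenever $\chi(b,b')<r^{-p}$ and $r$ is large. Markov's inequality gives (S).

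Finally, (I) and (S) are incompatible, as one sees by taking $p>7z$ and $r$ proportional to $L$. ∎

### C. Localization: Critical disorder

A single tightly bound pair has hopping $2/|U|$, which suggests $\lambda_c\approx2/|U|$ [1]. The criterion (19) gives an upper bound of this order, up to logarithms, at finite density.

**Theorem 3.** *Let $V_x=\lambda\cos(2\pi\omega x+\theta)$ with $\omega$ irrational, and put $M=2+|U|+\lambda$. For every $m\ge1$ there is a constant $C_m$, depending only on $m$, such that if*

$$
\lambda\ge C_m\,\frac{\ln^4M}{1+|U|},
$$

*then (I) holds for all $\mu$ outside a set of Lebesgue measure at most $4M^{-m}$.*

*Proof.* Lemma 3(ii) gives $\int(\varepsilon_I^{-1/2}-1)\,d\mu\le2|I|$. Discard the nonregular $\mu$, and those for which $\overline{\varepsilon_I^{-1/2}}>1+|I|^3M^m$ for some length $|I|$. The discarded set has measure at most $\sum_L2L^{-2}M^{-m}<4M^{-m}$. For the remaining $\mu$, (17) holds with $c_0$ depending only on $m$.

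Take a segment $I$ of length $\ell\ge3\ln M$, and put

$$
e_x=2(V_x-\mu)+U,\qquad d=\frac{2(128\ell)^2}{1+|U|}.
$$

Then $d(d+|U|)\ge(128\ell)^2$. For each site, $\operatorname{Prob}\{|e_x|<d\}\le C\sqrt{d/\lambda}$, uniformly in $\mu$. So if $\lambda\ge C'\ell^4/(1+|U|)$, then with probability at least $1/2$ every site of $I$ has $|e_x|\ge d$. We show that $\chi_I\le e^{-\ell}$ in that event.

Let $H_0$ be the Hamiltonian without hopping. Its ground state is unique, with energy $\mathcal E_0$, and has every site empty or doubly occupied. Other fully paired states cost at least $d$. Let $\Pi$ project on the states with a singly occupied site. These cost at least $(d+|U|)/2$. On the circle $|\zeta-\mathcal E_0|=d/4$, the operator $S=|\zeta-H_0|^{-1/2}$ thus obeys

$$
\|S\|^2\le4/d,\qquad\|S\Pi\|^2\le4/(d+|U|).
$$

Give the bonds independent complex hoppings $|t_b|\le2$. The hopping operator $T$ has $\|T\|\le4\ell$ and $(1-\Pi)T(1-\Pi)=0$. Hence

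$$
\|STS\|\le\frac{32\ell}{\sqrt{d(d+|U|)}}\le\frac14 .
$$

Complex $X$ fields of modulus at most $d/32$ on the two end sites add at most $1/4$ to this norm. The resolvent therefore exists on the circle, which encloses one simple eigenvalue, analytic in all these parameters. For real parameters it is the ground-state energy.

Minus its mixed derivative in the two fields, taken at zero field, is the analytic continuation of $\chi_I$. Cauchy's estimate bounds it by $256/d$. It vanishes when any $t_b=0$, and it is even in each $t_b$ by a gauge transformation. The Schwarz lemma in each $t_b$ gives, at $t_b=1$,

$$
\chi_I\le\frac{256}{d}\,4^{-(\ell-1)}\le M4^{-\ell}\le e^{-\ell}.
$$

It follows that $A_\ell\ge\ell/2-\ln2-c_0\ln(M\ell)$. Choose $\ell=\lceil C''\ln M\rceil$, with $C''$ large and depending only on $m$. Then (19) gives $\gamma_0>0$. ∎

### D. Low energy excitations: Neutral gap

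It remains to prove Lemma 3.

*Proof of (i).* We may assume $0<N<L$ and $\delta_N>0$. The statement does not depend on $\mu$, so choose $\mu$ with $E_{N\pm1}=E_N+\delta_N$. A state with nonzero total spin has a partner in the sector $(N+1,N-1)$, so (1) proves the claim for it.

For singlets, take operators $B_i=Q(k_i\otimes\sigma_3)$ with $k_i$ real symmetric. For $s,s'\in[0,1]$, put

$$
g(s)=e^{sB_1}\cdots e^{sB_n},\qquad
Z_\tau(s,s')=\langle g(s)\Omega_N|e^{-\tau(H-E_N)}|g(s')\Omega_N\rangle .
$$

Up to a positive factor, $g(s)$ maps $W$ to $RWR^{\mathsf T}$ with $R$ real and invertible. Hence $o(s)=\langle\Omega_N|g(s)\Omega_N\rangle>0$. As $\tau\to\infty$, $Z_\tau(s,s')\to o(s)o(s')$ uniformly.

The derivative $\partial_s\partial_{s'}\ln Z_\tau$ is a sum of terms $\langle B_i;B_j\rangle$, with one insertion on each side of the propagator. By Lemma 2 and the last line of the table, each has modulus at most $\|k_i\|\|k_j\|\langle X_\Lambda X_\Lambda\rangle$. Between these two insertions the state has $N\pm1$ pairs. So the bound is $O(e^{-\tau\delta_N})$, uniformly in $s,s'$. Integrating over the unit square gives

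$$
\ln\frac{Z_\tau(1,1)}{o(1)^2}=O(e^{-\tau\delta_N}).
$$

Thus $g(1)\Omega_N$ has no spectral weight at excitation energies in $(0,\delta_N)$.

The operators $g(1)$ span the algebra generated by all $\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$, because commutators of symmetric matrices span the antisymmetric ones. This algebra acts irreducibly on the singlets of a given particle number [19]. So the vectors $g(1)\Omega_N$ span all singlets of the sector, which proves (i).

*Proof of (ii).* The function $\mu\mapsto\min_NE_N$ is the minimum of $L+1$ linear functions with slopes $-2N$. Let $\mathcal B$ be its set of at most $L$ corners. Suppose $\operatorname{dist}(\mu,\mathcal B)=d>0$, and let $N$ be the minimizer at $\mu$.

Then $E_{N'}\ge E_N+2d$ for all $N'\ne N$. By (1), sectors with $N_\uparrow\ne N_\downarrow$ lie at least $d$ above $E_N$. By (i), excited states within the sector $(N,N)$ lie at least $2d$ above it. ∎

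## IV. Conclusions

At almost every chemical potential, the attractive quasiperiodic chain can lose algebraic pair order only by becoming an exponentially localized insulator. In any paired metal, $K_\rho\ge1$. The window reported in [1] therefore cannot be a spin-gapped Luttinger liquid with bounded $P_s$, which supports the finite-size explanation that its authors left open. The enhancement of localization by attraction is established at finite density and zero temperature, for most chemical potentials and with no arithmetic condition on the irrational frequency.

Three limitations remain:

a) The passage from $K_\rho\ge1$ to a divergent $P_s$ uses Luttinger-liquid theory. The unconditional bounds (5) and (S) concern the susceptibility and do not by themselves make $P_s$ diverge.

b) The exponent in (S) is not expected to be optimal.

c) Theorem 3 omits a small set of chemical potentials, and it bounds the critical disorder only from above.
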